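\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\supp}{supp}

\title{Positively curved metrics on equivariant vector bundles\thanks{Mathematics Subject Classification 32L05, 32J25, 14L30, 14M25.\newline Keywords: Griffiths positivity, Kobayashi positivity, ampleness, toric vector bundles.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\parskip=6pt
\maketitle

\begin{abstract}
We prove that the Griffiths positivity of an ample vector bundle which is equivariant under a connected solvable group is decided at the fixed points. The same is true of Kobayashi positivity and of dual Nakano positivity.

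As a result, the conjectures of Griffiths and Kobayashi, which are false in general, hold whenever the fixed locus has dimension at most one. This covers all toric vector bundles, and all equivariant bundles on spherical manifolds and on manifolds of complexity one. The proof combines a duality for plurisubharmonic metrics with a fixed point theorem for cones of measures.
\end{abstract}

\section{Introduction}

In \cite{Gri69}, Griffiths asked whether a vector bundle that is ample in the sense of \cite{Har66} has a Hermitian metric of positive curvature. In \cite{Kob75}, Kobayashi raised the same question for Finsler metrics. One has the implications
\begin{equation}\label{chain}
\text{dual Nakano positive}\Rightarrow\text{Griffiths positive}\Rightarrow\text{Kobayashi positive}\Rightarrow\text{ample},
\end{equation}
the last being due to Feng, Liu, and Wan \cite{FLW20}. Over a curve the four conditions agree \cite{Ume73,CF90}. Wu \cite{Wu23} added to the evidence by showing that Kobayashi positivity, like ampleness, passes to quotients, tensor products, and extensions.

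Nevertheless, both conjectures fail on surfaces. Du and Xie \cite{DX26a} found an ample bundle with no Griffiths semipositive metric (see also \cite{OAI26}), and Liu and Wan \cite{LW26} found one that is not Kobayashi positive. This leaves the problem of deciding which ample bundles are positively curved. The general results known to us in higher dimensions either alter the bundle, for instance by a twist with its determinant \cite{Ber09,MT07}, or require an additional curvature hypothesis \cite{Nau21,Wu22}. We show that for a bundle with symmetries the problem reduces to the fixed locus.

Throughout, $X$ is a complex projective manifold and $E$ is a holomorphic vector bundle on $X$. If an algebraic group $B$ acts on $X$, we write $X^B$ for the fixed locus. We call $E$ equivariant if the action lifts to an algebraic action on $E$ that is linear on the fibers. Positivity near a closed set means that a metric with the required curvature exists over a neighborhood of the set (see Subsection \ref{sec metrics}).

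\begin{theorem}\label{thm 1}
Let $B$ be a connected solvable linear algebraic group acting on $X$, and let $E$ be an ample equivariant vector bundle. Let ``positive'' stand for any one of Kobayashi positive, Griffiths positive, and dual Nakano positive.
\begin{enumerate}
\item $E$ is positive if and only if it is positive near $X^B$.
\item If $B$ is a torus, then $E$ is positive if and only if $E|_{X^B}$ is positive.
\item If $\dim X^B\leq 1$, then $E$ is dual Nakano positive. So in this case the four conditions in \eqref{chain} are equivalent for equivariant bundles.
\end{enumerate}
\end{theorem}

The third statement gives more than Griffiths' conjecture asks for, and it is sharp in two ways. Let $E_0\to S$ be the example of \cite{LW26}, and let $\C^*$ act on the second factor of $S\times\PP^1$. The fixed locus has dimension two, and $E_0\boxtimes O(1)$ is ample but not Kobayashi positive. Also, dual Nakano positivity cannot be replaced with Nakano positivity, since $H^1(\PP^2,K\otimes T\PP^2)\neq0$.

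Here is the idea of the proof. Each of the three kinds of positivity says that a convex cone of metrics on $E^*$ contains an element with positive Levi form. For Kobayashi positivity, this is a consequence of the convexity and duality results in \cite{Wu22,Wu23}. By the Hahn--Banach theorem, a failure of positivity is then detected by a measure, which we call an obstruction. This kind of duality goes back to Sullivan \cite{Sul76} and Harvey--Lawson \cite{HL83}, and Du and Xie \cite{DX26b} have used it to characterize Griffiths positivity.

The obstructions form a convex cone with compact base, and a one-dimensional subgroup of $B$ fixes a ray in this cone. (Fixed rays of this kind appear in the work of Furstenberg \cite{Fur65} and Conze--Guivarc'h \cite{CG74}.) The main point is that such a semi-invariant obstruction lives over the fixed locus. We prove a mass estimate that holds for every obstruction, and integrate it along the orbits. If the obstruction charged an open set of nontrivial orbits in its support, then $E^*$ would have a line subbundle of nonnegative degree on the closure of one of them, contrary to ampleness.

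The algebraic model for this argument is the degeneration of cycles to invariant cycles \cite{Hir84}. The closest earlier result is the theorem of Hering, Musta\c{t}\u{a}, and Payne \cite{HMP10} that ampleness of a toric vector bundle can be tested on the invariant curves. It does not provide a metric on $E$. Neither do global sections, since ample toric bundles need not be globally generated \cite{HMP10,DJS18}.

Theorem \ref{thm 2} lists some cases to which Theorem \ref{thm 1} applies. The complexity of an action of a reductive group is the codimension of a general orbit of a Borel subgroup. Toric and spherical manifolds have complexity zero.

\begin{theorem}\label{thm 2}
An ample vector bundle $E$ on $X$ is dual Nakano positive, hence Griffiths positive and Kobayashi positive, in each of the following cases.
\begin{enumerate}
\item $E$ is equivariant under a connected linear algebraic group with finitely many closed orbits, or under a connected reductive group acting with complexity at most one. In particular, every ample toric vector bundle is Griffiths positive.
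\item $X$ has a holomorphic vector field whose zero set has dimension at most one and which lifts to a linear vector field on $E$. The lift always exists if $H^1(X,\End E)=0$.
\item $E$ is equivariant under a torus, and its weights are pairwise distinct along each fixed component of dimension at least two.
\item $(X,E)=(X_t,E_t)$ for $t$ sufficiently close to $0$ in a flat family of polarized projective schemes with vector bundles $(X_t,A_t,E_t)$ over a smooth curve, where $E_0$ is ample and a connected solvable linear algebraic group acts on $(X_0,A_0,E_0)$ with fixed locus of dimension at most one.
\end{enumerate}
\end{theorem}

The second case includes the ample exceptional bundles on projective spaces and flag manifolds. In the fourth case $X_0$ may be singular, and $(X,E)$ need not have any symmetry. It follows, for example, that the bundles of \cite{DX26a,LW26} have no ample toric degeneration.

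Theorems that require a metric now apply to the bundles in Theorem \ref{thm 2}. Their Schur classes are represented by positive forms \cite{Fin22}. If one of them is the normal bundle of a submanifold of codimension $q$ in a compact manifold, then the complement is $q$-convex \cite{Sch73}; for general ample normal bundles this is false \cite{LW26}. Also, for these bundles $E^*\otimes\det E$ is Kobayashi positive when the rank is at least two, which answers a question of \cite{Wu23} in this class.

Our proof gives no formula for the metric, and we do not characterize positivity for bundles without symmetry.

\section{Preliminaries}

\subsection{Finsler metrics and Levi forms}\label{sec metrics}

All our metrics are on $E^*$. By a Finsler metric we mean a function $G$ on $E^*$, smooth and positive off the zero section, with $G(\lambda v)=|\lambda|^2G(v)$ for $\lambda\in\C$. It is strongly convex if its real Hessian along the fibers is positive definite off the zero section. We need only one fact about Kobayashi curvature:

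\begin{quote}
$E$ is Kobayashi positive if and only if $E^*$ has a strongly convex Finsler metric that is strictly plurisubharmonic off the zero section.
\end{quote}

\noindent It combines \cite[Corollary 2]{Wu22} with the duality of Sommese \cite{Som78} and Demailly \cite{Dem99}; see \cite[Subsection 2.2]{Wu23}.

Let $J$ be the dual of the bundle of $1$-jets of holomorphic sections of $E$. In local coordinates $z_\alpha$ and a holomorphic frame, an element $a\in J_x$ is a pair $(w,u)$ with
\[
w\in E^*_x,\qquad u=\sum_\alpha\frac{\partial}{\partial z_\alpha}\otimes u_\alpha\in T_xX\otimes E_x^*.
\]
It acts on a section $e$ of $E$ by $a(e)=\langle e,w\rangle+\sum_\alpha\langle\partial_\alpha e,u_\alpha\rangle$. The tensor $u$ does not depend on the choices, and we call it the symbol of $a$. For a smooth Hermitian form $h$ on $E^*$, put
\begin{equation}\label{levi}
Lh(a)=h(w,w)+2\operatorname{Re}\sum_\alpha h_\alpha(u_\alpha,w)+\sum_{\alpha,\beta}h_{\alpha\bar\beta}(u_\alpha,u_\beta),
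\end{equation}
where the subscripts on $h$ denote derivatives of its matrix. If $h=|e|^2$ for a local holomorphic section $e$ of $E$, then $Lh(a)=|a(e)|^2$. Real linear combinations of such forms realize all values of $h,h_\alpha,h_{\alpha\bar\beta}$ at a point, so $Lh$ is well defined.

Suppose $h$ is positive definite, with Chern connection matrices $\omega_\alpha$ and curvature $R_{\alpha\bar\beta}$. We write
\[
D_ha=w+\sum_\alpha\omega_\alpha u_\alpha,\qquad \Theta_h(u)=\sum_{\alpha,\beta}h(R_{\alpha\bar\beta}u_\alpha,u_\beta).
\]
For a $(1,0)$-form $\sigma$, and a $(1,1)$-form $\theta$ with Hermitian matrix $(\theta_{\alpha\bar\beta})$, we write
\[
\sigma\cdot u=\sum_\alpha\sigma_\alpha u_\alpha,\qquad \theta(u)=\sum_{\alpha,\beta}\theta_{\alpha\bar\beta}\,h(u_\alpha,u_\beta).
\]
Note that $\theta(u)\geq0$ if $\theta\geq0$. Completing the square in \eqref{levi} gives, for a smooth real function $\phi$,
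\begin{equation}\label{square}
L(e^\phi h)(a)=e^\phi\Big(|D_ha+\partial\phi\cdot u|_h^2-\Theta_h(u)+\partial\bar\partial\phi(u)\Big).
\end{equation}
Take $\phi=0$. We see that $h$ is Nakano negative exactly when $Lh>0$ on $J\setminus0$. It is Griffiths negative exactly when $Lh(a)>0$ for all $a\neq0$ with symbol of rank at most one. By definition, $E$ is dual Nakano positive if $E^*$ has a Nakano negative metric.

Let $J'$ be the vector bundle over the space of lines $P(E^*)$ whose fiber at $\ell\subset E^*_x$ consists of the $a\in J_x$ with symbol in $T_xX\otimes\ell$. Choose $0\neq v\in\ell$ and write $u=\xi\otimes v$. Then $(\xi,w)$ is a tangent vector to $E^*$ at $v$. For a Finsler metric $G$, let $LG(a)$ be the value of the Levi form of $G$ on this vector. By homogeneity, it does not depend on $v$. For Hermitian $G$ it agrees with \eqref{levi}.

We attach a bundle $\V$ and a cone of metrics $\M$ to each kind of positivity.
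\begin{center}
\begin{tabular}{lll}
dual Nakano: & $\V=J$, & $\M=\{\text{Hermitian metrics}\}$;\\
Griffiths: & $\V=J'$, & $\M=\{\text{Hermitian metrics}\}$;\\
Kobayashi: & $\V=J'$, & $\M=\{\text{strongly convex Finsler metrics}\}$.
\end{tabular}
\end{center}
From now on we fix one of the three. The cone $\M$ is convex, contains the Hermitian metrics, and is closed under gluing by partitions of unity. The map $L$ is linear and commutes with the automorphisms of $(X,E)$.

We say that $E$ is \emph{positive near} a closed set $Z\subset X$ if some $G\in\M$ has $LG>0$ at all nonzero elements of $\V$ over $Z$. The inequality then holds over a neighborhood of $Z$, and only the values of $G$ near $Z$ matter. For $Z=X$, we recover the usual notions.

Finally, we call $a$ \emph{tangent} to a submanifold $S$ if its symbol lies in $TS\otimes E^*$. For such $a$, the number $LG(a)$ is computed from the restriction of $G$ to $E^*|_S$.

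\subsection{Lemmas}

Fix Hermitian metrics on $X$ and on $E^*$, and denote the latter by $h_0$. Unless stated otherwise, norms and the expression $\theta(u)$ refer to these metrics. Put $|a|^2=|D_{h_0}a|^2+|u|^2$.

A function $\Phi$ on $\V$ is homogeneous if $\Phi(\lambda a)=|\lambda|^2\Phi(a)$. For a finite positive measure $\mu$ on the compact manifold $P(\V)$, we write
\[
\mu(\Phi)=\int_{P(\V)}\frac{\Phi(a)}{|a|^2}\,d\mu .
\]
This makes sense if $\Phi$ is homogeneous and either continuous or nonnegative and Borel. An automorphism $t$ of $(X,E)$ acts on measures by $(t\mu)(\Phi)=\mu(\Phi\circ t)$. We denote by $\supp\mu$ the projection to $X$ of the support of $\mu$.

\begin{definition}
An \emph{obstruction} is a nonzero finite positive measure $\mu$ on $P(\V)$ such that $\mu(LG)\leq0$ for every $G\in\M$. It is an obstruction \emph{over} $Z$ if $\supp\mu\subset Z$.
\end{definition}

If $h$ is a semipositive Hermitian form, then $h+\delta h_0\in\M$ for all $\delta>0$. So an obstruction also satisfies $\mu(Lh)\leq0$.

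\begin{lemma}\label{duality}
$E$ is positive near a closed set $Z$ if and only if there is no obstruction over $Z$.
\end{lemma}

\begin{proof}
A metric with $LG>0$ over $Z$ clearly excludes obstructions. Suppose there is no such metric, and consider the continuous functions on the part of $P(\V)$ over $Z$. The convex cone $\{LG/|a|^2:G\in\M\}$ does not meet the open convex cone of strictly positive functions. The Hahn--Banach theorem gives a nonzero functional that is nonpositive on the first cone and nonnegative on the second. This functional is a positive measure.
\end{proof}

\begin{lemma}\label{tangent}
Let $\mu$ be an obstruction, $\Omega\subset X$ an open set, and $S$ a closed submanifold of $\Omega$ containing $\Omega\cap\supp\mu$. Then almost every $a$ over $\Omega$ is tangent to $S$. If $\Omega$ meets $\supp\mu$, then the elements over $\Omega$ with nonzero symbol have positive measure.
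\end{lemma}

\begin{proof}
Let $g$ be a local holomorphic function vanishing on $S$. Let $\kappa\geq0$ be a smooth cutoff function supported in $\Omega$ and in the domain of $g$. Over $S$, formula \eqref{levi} gives
\[
L(\kappa|g|^2h_0)(a)=\kappa\,|dg\cdot u|^2.
\]
The integral of this function is nonpositive, so it vanishes almost everywhere. This proves the first claim.

If $u=0$, then $L(\kappa h_0)(a)=\kappa|a|^2$. So if $u=0$ almost everywhere over $\Omega$, then $\mu$ vanishes over $\Omega$.
\end{proof}

The next lemma is the mass estimate. Its proof is modeled on the estimates used to extend positive currents across analytic sets \cite{Sib85}. The weight $e^{\varepsilon\psi}$ will be harmless because $\varepsilon$ is arbitrary.

\begin{lemma}\label{mass}
Let $A$ be an ample line bundle with a metric of positive curvature $\theta$, and let $s_0,\dots,s_m$ be sections of $A$. Put $\psi=\log\sum_i\|s_i\|^2$. On the set $\{\psi>-\infty\}$, let $\eta=\partial\bar\partial\psi+\theta\geq0$ be the pull-back of the Fubini--Study form by $[s_0:\dots:s_m]$. For $\varepsilon>0$, define
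\[
\Phi_\varepsilon(a)=e^{\varepsilon\psi}\big(|\partial\psi\cdot u|^2+\eta(u)\big)
\]
over this set, and $\Phi_\varepsilon=0$ elsewhere. Then $\mu(\Phi_\varepsilon)<\infty$ for every obstruction $\mu$.
\end{lemma}

\begin{proof}
For $0<\delta\leq1$, the functions $\psi_\delta=\log(e^\psi+\delta)$ are smooth and uniformly bounded above. They satisfy
\[
\partial\bar\partial\psi_\delta\geq\frac{e^\psi}{e^\psi+\delta}\,\partial\bar\partial\psi\geq-\theta .
\]
We apply \eqref{square} with $\phi=\varepsilon\psi_\delta$ and use $|x+y|^2\geq\frac12|y|^2-|x|^2$. The result is
\[
L(e^{\varepsilon\psi_\delta}h_0)(a)\geq e^{\varepsilon\psi_\delta}\Big(\frac{\varepsilon^2}{2}|\partial\psi_\delta\cdot u|^2+\varepsilon(\partial\bar\partial\psi_\delta+\theta)(u)\Big)-C|a|^2,
\]
with $C$ independent of $\delta$. The left side has nonpositive integral. So the first term on the right, which is nonnegative, has integral at most $C\mu(|a|^2)$. Let $\delta\to0$ and apply Fatou's lemma over $\{\psi>-\infty\}$.
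\end{proof}

We use the following lemma on the fixed locus. In the second statement, $Z$ may be singular or reducible.

\begin{lemma}\label{restriction}
Let $Z\subset X$ be a closed algebraic subset.
\begin{enumerate}
\item If $Z$ is a disjoint union of submanifolds, then $E$ is positive near $Z$ if and only if $E|_Z$ is positive.
\item If $\dim Z\leq1$ and $E|_Z$ is ample, then $E$ is dual Nakano positive near $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Positivity restricts to submanifolds. Conversely, take a metric on $E^*|_Z$ showing that $E|_Z$ is positive, and extend it to some $G\in\M$ by a partition of unity. Then $LG(a)>0$ for all nonzero $a$ tangent to $Z$. By Lemma \ref{tangent}, there is no obstruction over $Z$.

2. We take $\V=J$. Suppose $\mu$ is an obstruction over $Z$, and let $Y$ be an irreducible component of the Zariski closure of $\supp\mu$. By Lemma \ref{tangent}, $Y$ is not a point. So it is a curve; let $\tilde Y$ be its normalization.

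Choose a section $s$ of an ample line bundle that vanishes on the other components and at the singular points of $Y$, but not on all of $Y$. Put $\psi=\log\|s\|^2$ and $U=Y\cap\{s\neq0\}$. Almost every $a$ over $\{s\neq0\}$ is tangent to $U$.

By \cite{Ume73,CF90}, the pull-back of $E^*$ to $\tilde Y$ has a Hermitian metric $h$ of negative curvature. Fix $\varepsilon>0$ so small that $e^{\varepsilon\psi}h$ still has negative curvature on $U$. Then $L(e^{\varepsilon\psi}h)(a)>0$ for all nonzero $a$ tangent to $U$.

Let $\rho:\mathbb{R}\to[0,1]$ be smooth, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. The form $h_R=\rho(\psi+R)e^{\varepsilon\psi}h$ has compact support in $U$. It extends to a semipositive form on $X$ supported in $\{s\neq0\}$, so $\mu(Lh_R)\leq0$.

Let $\tau$ be a coordinate at a point of $\tilde Y\setminus U$, and let $a=(w,\partial_\tau\otimes v)$ in a frame on $\tilde Y$. Near this point $|\partial_\tau\psi|\geq c/|\tau|$, while $\partial\bar\partial\psi$, $h$, and $h_0$ are smooth. In particular $|v|\leq C|\partial\psi\cdot u|$ and $|w|\leq C(|a|+|v|)$. By \eqref{levi}, for $R$ large,
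\[
|Lh_R(a)|\leq C'e^{\varepsilon\psi}\big(|a|^2+|\partial\psi\cdot u|^2\big)\qquad\text{over }\{-R\leq\psi\leq1-R\},
\]
with $C'$ independent of $R$. The right side is integrable by Lemma \ref{mass}, so this region contributes $o(1)$ as $R\to\infty$.

It follows that the integral of $L(e^{\varepsilon\psi}h)$ over $U$ is nonpositive. Hence $\mu$ vanishes over $U$, which contradicts the choice of $Y$.
\end{proof}

\subsection{Semi-invariant obstructions}

Let $\Gamma$ be one of the groups $\C$ and $\C^*$, acting on $(X,E)$. We call an obstruction $\mu$ semi-invariant if there is a continuous character $\chi:\Gamma\to\mathbb{R}_{>0}$ with $t\mu=\chi(t)\mu$ for all $t\in\Gamma$.

\begin{lemma}\label{ray}
Let $Z$ be a closed $\Gamma$-stable set. If there is an obstruction over $Z$, then there is a semi-invariant one.
\end{lemma}

\begin{proof}
The obstructions over $Z$, together with $0$, form a convex cone which is $\Gamma$-stable and closed in the weak$^*$ topology. Its elements of mass one form a compact set. By compactness and Zorn's lemma, it contains a minimal nonzero closed convex $\Gamma$-stable subcone $\mathcal K$.

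Fix $t\in\Gamma$. The map $\mu\mapsto t\mu/(t\mu)(|a|^2)$ is a continuous self-map of the compact convex set of elements of $\mathcal K$ with mass one. By the Schauder--Tychonoff theorem, it has a fixed point. So for some $\chi(t)>0$, the closed convex cone
\[
\{\mu\in\mathcal K:t\mu=\chi(t)\mu\}
\]
is nonzero. It is $\Gamma$-stable because $\Gamma$ is commutative, so it equals $\mathcal K$. Thus every $t$ acts on $\mathcal K$ by a scalar. The character $\chi$ is continuous, since $\chi(t)=\mu(|ta|^2)$ for $\mu\in\mathcal K$ of mass one.
\end{proof}

\section{Proof of main results}

Both theorems rest on the following proposition.

\begin{proposition}\label{key}
Let $\Gamma=\C$ or $\C^*$ act on $(X,E)$. Let $Z\subset X$ be a $\Gamma$-stable closed algebraic subset such that $E|_Z$ is ample. Then every semi-invariant obstruction $\mu$ over $Z$ has $\supp\mu\subset Z^\Gamma$.
\end{proposition}

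\begin{proof}
The Zariski closure of $\supp\mu$ is $\Gamma$-stable, and so are its irreducible components. Suppose that one of them, $Y$, is not contained in $X^\Gamma$. Let $\xi$ be the vector field on $X$ induced by $\partial_t$ if $\Gamma=\C$, and by $t\partial_t$ if $\Gamma=\C^*$.

\emph{Step 1. The choice of $\psi$.} By Rosenlicht's theorem \cite{Ros56}, there are algebraically independent invariant rational functions $g_1,\dots,g_m$ on $Y$, with $m=\dim Y-1$. Let $U_0$ be the set of smooth points of $Y$ that are not fixed, that lie on no other component, and at which the $g_i$ are regular with independent differentials. This set is dense, Zariski open, and $\Gamma$-stable. On $TU_0$, the common kernel of the $dg_i$ is $\C\xi$.

Take a high power of a $\Gamma$-linearized ample line bundle. Its sections over $Y$ that vanish on $Y\setminus U_0$ form a nonzero representation of $\Gamma$, which contains an eigenvector $s$. The set $U=\{s\neq0\}\subset U_0$ is $\Gamma$-stable. For $l$ large, $s^l$ and $s^lg_1,\dots,s^lg_m$ are regular sections on $Y$, and they extend to sections $s_0,s_1,\dots,s_m$ of an ample line bundle on $X$.

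Define $\psi$, $\eta$, and $\Phi_\varepsilon$ from these sections as in Lemma \ref{mass}. On $U$ we have
\begin{equation}\label{psi}
\psi=\log\|s_0\|^2+\log\Big(1+\sum_i|g_i|^2\Big).
\end{equation}
For $a$ tangent to $U$, the formula for the Fubini--Study form gives
\begin{equation}\label{eta}
\eta(u)\geq\Big(1+\sum_i|g_i|^2\Big)^{-2}\sum_i|dg_i\cdot u|^2 .
\end{equation}

\emph{Step 2. Integration along the orbits.} Let $dt$ be a Haar measure on $\Gamma$. We claim that for each $\varepsilon>0$,
\begin{equation}\label{finite}
\int_\Gamma\chi(t)^{-1}\Phi_\varepsilon(ta)\,dt<\infty\qquad\text{for almost every $a$ over $U$.}
\end{equation}
Let $\kappa_0\geq0$ be a continuous function on $U$ with compact support. The limit points of an orbit are fixed points, and they lie outside $U$. So the invariant Borel function $I(x)=\int_\Gamma\kappa_0(tx)\,dt$ is finite on $U$. Put $\kappa=\kappa_0/(1+I)$ on $U$, and $\kappa=0$ elsewhere. Then $\int_\Gamma\kappa(t^{-1}x)\,dt\leq1$ for all $x$. By Tonelli's theorem and semi-invariance,
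\begin{align*}
\mu(\Phi_\varepsilon)&\geq\int_\Gamma\mu\big(\Phi_\varepsilon\cdot(\kappa\circ t^{-1})\big)\,dt
=\int_\Gamma\chi(t)^{-1}\mu\big((\Phi_\varepsilon\circ t)\cdot\kappa\big)\,dt\\
&=\mu\Big(\kappa\int_\Gamma\chi(t)^{-1}\,\Phi_\varepsilon\circ t\,dt\Big).
\end{align*}
The left side is finite by Lemma \ref{mass}. Since $\kappa_0$ is arbitrary, \eqref{finite} follows.

\emph{Step 3. A single orbit.} The set $U$ meets $\supp\mu$, and it contains all points of $\supp\mu$ near $U$. By Lemma \ref{tangent}, we can therefore fix an element $a$, over a point $x\in U$, with these properties: it is tangent to $U$, its symbol $u$ is nonzero, and the integral in \eqref{finite} is finite for all $\varepsilon=1/j$, $j\geq1$.

We claim that there are $0\neq v\in E^*_x$ and $c>0$ such that
\begin{equation}\label{lower}
\Phi_\varepsilon(ta)\geq c\,e^{\varepsilon\psi(tx)}\min\big(1,|\xi\psi(tx)|^2\big)\,|tv|^2\qquad\text{for all }t\in\Gamma .
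\end{equation}
Suppose first that $v=dg_i\cdot u\neq0$ for some $i$. The invariance of $g_i$ gives $dg_i\cdot(tu)=tv$, and \eqref{lower} follows from \eqref{eta}. Otherwise $u=\xi(x)\otimes v$ with $v\neq0$. Then $tu=\xi(tx)\otimes tv$, and \eqref{lower} follows from the term $|\partial\psi\cdot u|^2$ in $\Phi_\varepsilon$.

The orbit map $t\mapsto tx$ extends to a nonconstant morphism $f:\PP^1\to Y$. Call the points of $\PP^1\setminus\Gamma$ the ends, and use $\tau=t$ or $\tau=1/t$ as a coordinate at an end. An end is mapped to a fixed point, so $s_0\circ f$ vanishes there to some order $k\geq1$. By \eqref{psi}, the function $\psi\circ f-k\log|\tau|^2$ is smooth near the end. Let $dA$ be the area measure in $\tau$.
\begin{itemize}
\item If $\Gamma=\C^*$, then $|\xi\psi|\to k$, and $dt$ is a multiple of $|\tau|^{-2}dA$.
\item If $\Gamma=\C$, then $|\xi\psi|\sim k|\tau|$, and $dt$ is a multiple of $|\tau|^{-4}dA$.
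\end{itemize}
In both cases, $\min(1,|\xi\psi|^2)\,dt\geq c'|\tau|^{-2}dA$ near the end.

Now $t\mapsto tv$ is a rational section of $f^*E^*$ with no zeros or poles on $\Gamma$. Let $p$ be its order at the end. From \eqref{finite} and \eqref{lower}, we obtain
\begin{equation}\label{end}
\int_{|\tau|<\delta}\chi(t)^{-1}|\tau|^{2(p+k\varepsilon)-2}\,dA<\infty
\end{equation}
for some $\delta>0$ and for arbitrarily small $\varepsilon$.

If $\Gamma=\C$, then $\chi(t)^{-1}+\chi(-t)^{-1}\geq2$. So \eqref{end} gives $p+k\varepsilon>0$, and hence $p\geq0$ at the only end. If $\Gamma=\C^*$, then $\chi(t)=|t|^{-2\lambda}$ for some real $\lambda$. The orders $p_0$ and $p_\infty$ at the two ends then satisfy
\[
p_0+\lambda\geq0,\qquad p_\infty-\lambda\geq0 .
\]
In either case, the sum of the orders at the ends is nonnegative. This sum is the degree of the line subbundle of $f^*E^*$ generated by the section. But $f$ is finite and $Y\subset Z$, so $f^*E$ is ample, and every line subbundle of $f^*E^*$ has negative degree. This contradiction proves the proposition.
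\end{proof}

We turn to Theorem \ref{thm 1}. Its three statements reduce positivity to a neighborhood of the fixed locus, to the fixed locus itself for a torus, and to ampleness when the fixed locus has dimension at most one.

\begin{proof}[Proof of Theorem \ref{thm 1}]
\

1. One direction is trivial. For the other, we prove a more general statement in which $E$ need not be ample on all of $X$.
\begin{quote}
$(*)$ Let $Z\subset X$ be a $B$-stable closed algebraic subset with $E|_Z$ ample. If $E$ is positive near $Z^B$, then $E$ is positive near $Z$.
\end{quote}
Since $B$ is connected and solvable, there are connected closed subgroups
\[
1=B_0\subset B_1\subset\dots\subset B_d=B
\]
such that $B_i$ is normal in $B_{i+1}$, and $B_{i+1}=B_i\Gamma_i$ for a closed subgroup $\Gamma_i$ isomorphic to $\C$ or $\C^*$. Put $Z_i=Z^{B_i}$. Then $Z_i$ is $\Gamma_i$-stable, and $Z_i^{\Gamma_i}=Z_{i+1}$.

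Suppose $E$ is not positive near $Z=Z_0$. By Lemma \ref{duality}, there is an obstruction over $Z_0$. If there is an obstruction over $Z_i$, then by Lemma \ref{ray} there is one that is semi-invariant under $\Gamma_i$. By Proposition \ref{key}, that one is an obstruction over $Z_{i+1}$. After $d$ steps we reach an obstruction over $Z^B$, so $E$ is not positive near $Z^B$. This proves $(*)$.

2. The fixed locus of a torus is a disjoint union of submanifolds. Apply statement 1 and the first part of Lemma \ref{restriction}.

3. By the second part of Lemma \ref{restriction}, $E$ is dual Nakano positive near $X^B$. By statement 1, it is dual Nakano positive. The equivalence follows from \eqref{chain}.
\end{proof}

It remains to check the four cases of Theorem \ref{thm 2}: groups with few orbits, vector fields, distinct weights, and degenerations.

\begin{proof}[Proof of Theorem \ref{thm 2}]
\

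1. Let $B$ be a Borel subgroup of the given group. A point fixed by $B$ lies in a closed orbit, and each closed orbit contains exactly one such point. So $X^B$ is finite if there are finitely many closed orbits.

For a reductive group, Vinberg \cite{Vin86} proved that the codimension of a general $B$-orbit in an irreducible $B$-stable subvariety is at most the complexity of $X$. Applied to the components of $X^B$, this gives $\dim X^B\leq1$. In both cases, we conclude by statement 3 of Theorem \ref{thm 1}.

2. Let $A=\det E$, and let $r$ be the rank of $E$. Choose $k$ so that $A^k$ is very ample and $E\otimes A^k$ is globally generated. Put $V_1=H^0(X,A^k)$ and $V_2=H^0(X,E\otimes A^k)$. Then $X$ embeds in
\begin{equation}\label{ambient}
M=\{\text{rank one quotients of }V_1\}\times\{\text{rank $r$ quotients of }V_2\}.
\end{equation}
The bundle $E$ is the restriction of $Q_1^*\otimes Q_2$, where $Q_1$ and $Q_2$ are the universal quotient bundles.

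The flow of the lifted vector field defines a one-parameter subgroup of $GL(V_1)\times GL(V_2)$ that preserves $X$. Its Zariski closure $B$ is connected and commutative, and it acts on $(X,E)$. The set $X^B$ lies in the zero set of the vector field, so statement 3 of Theorem \ref{thm 1} applies. For the last assertion, the obstruction to lifting a vector field is its contraction with the Atiyah class of $E$, which lies in $H^1(X,\End E)$.

3. On a fixed component of dimension at least two, the weight decomposition splits $E$ into line bundles. These are ample, being quotients of $E$. The direct sum of positively curved metrics on them is dual Nakano positive. The remaining components are points and curves, where Lemma \ref{restriction} applies. We conclude by statement 2 of Theorem \ref{thm 1}.

4. Let $B$ be the group acting on the central fiber. Choose $k$ large, and put $V_1=H^0(X_0,A_0^k)$ and $V_2=H^0(X_0,E_0\otimes A_0^k)$. Define $M$ by \eqref{ambient}. Then $B$ acts on $(M,Q_1^*\otimes Q_2)$, and $X_0$ embeds equivariantly in $M$. By Lemma \ref{restriction} and $(*)$, the bundle $Q_1^*\otimes Q_2$ has a dual Nakano positive metric over an open neighborhood $\Omega$ of $X_0$.

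For $k$ large, the spaces $H^0(X_t,A_t^k)$ and $H^0(X_t,E_t\otimes A_t^k)$ form vector bundles over the base near $t=0$. Trivializing them, we obtain a map from the total space of the family to $M$. It extends the embedding of $X_0$, embeds each nearby fiber $X_t$, and pulls $Q_1^*\otimes Q_2$ back to $E_t$. The family is proper, so the image of $X_t$ lies in $\Omega$ for $t$ close to $0$. The restriction of the metric to $X=X_t$ is dual Nakano positive.
\end{proof}

\end{document}
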